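# A Short Proof of the Balance Condition for Team Incentives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasaratha, Golub, and Shah show that an optimal team contract equalizes, across the agents it pays, the product of productivity, centrality, and responsiveness to money. This paper gives a short proof of their theorem in its full generality. At an optimum, moving a dollar of expected pay from one recipient to another has no first-order effect on team performance. Performance can therefore be held fixed when the agents' first-order conditions are differentiated, and a centrality-weighted sum of the resulting equations gives the theorem. The equilibrium response to pay is never solved for. The same argument yields a balance condition when centrality is undefined.

## 1. Introduction

When a firm rewards a team for a joint result, a dollar promised to one member also changes how hard the others work. Who should receive that dollar, and after which results should it be paid?

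Dasaratha, Golub, and Shah (2024), henceforth DGS, answer this question for an arbitrary smooth production function. Their main theorem is a *balance condition*: the product of an agent's productivity, his network centrality, and his responsiveness to pay is the same for all agents paid at a given outcome. Across outcomes, this product is inversely proportional to the likelihood ratio.

Their proof computes how equilibrium performance responds to each payment. The difficulty is a feedback loop. A raise changes performance, which changes how sensitive the outcome probabilities are to effort, which changes everyone's incentives and hence performance again. DGS solve this loop and show that it contributes a factor common to all agents. A separate case is needed for when the denominator of that factor vanishes.

This paper uses a perturbation that does not set off the loop. Suppose the principal takes a little expected pay from Ann and gives it to Carl. This costs her nothing directly, so at an optimum it cannot change performance to first order. With performance unchanged, there is no feedback to compute. What remains is a linear identity in the changes in effort, and centrality is by definition the vector of weights that eliminates those changes.

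The complete proof is in Appendices A.1–A.3. It uses the two sides' first-order conditions and the chain rule, and it cites no result from DGS or elsewhere. Because it inverts no matrix, it also covers optimal contracts at which centrality does not exist (Section 4).

### Related literature

The model and Theorem 1 are due to DGS, who build on Holmström (1979, 1982). Theirs is the only earlier proof of the general theorem that I know. Their informal discussion already considers shifting pay between two agents, and notes that the curvature of the outcome probabilities does not affect the comparison. They justify both points with their formula for the response of performance. What is new here is to use optimality first, so that this formula is not needed.

The tools are classical. Holding the outcome distribution fixed while rearranging pay goes back to Grossman and Hart (1983), and offsetting variations of a contract are used by Rogerson (1985). Zuo (2024) fixes the output level to obtain convex programs for teams with linear contracts and separable production. Weighting linearized equations so as to avoid solving them is the adjoint method of optimal design; see Giles and Pierce (2000).

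The link between centrality and equilibrium effort comes from Ballester, Calvó-Armengol, and Zenou (2006). Dasaratha, Golub, and Shah (2023) and Claveria-Mayol, Milán, and Oviedo-Dávila (2024) characterize optimal pay in parametric network models.

## 2. Model

The model is that of DGS. Each agent $i\in\{1,\dots,n\}$ chooses an effort $a_i\ge 0$. Team *performance* is $Y(\mathbf a)\ge0$, where $Y$ is twice differentiable and strictly increasing in every effort. An *outcome* $s$ in a finite set $\mathcal S$ then occurs with probability $P_s(Y)$. Each $P_s$ is strictly positive and twice differentiable.

A *contract* $\boldsymbol\tau$ promises agent $i$ a payment $\tau_i(s)\ge0$ at outcome $s$. His payoff is
$$\sum_{s}P_s(Y(\mathbf a))\,u_i(\tau_i(s))-C_i(a_i).$$
The utility $u_i$ is strictly increasing, concave, and differentiable. The cost $C_i$ is strictly increasing, strictly convex, and twice differentiable, with $C_i'(0)=0$. The principal earns revenue $v_s$ at outcome $s$, and her payoff is
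$$\sum_{s}P_s(Y(\mathbf a))\Big(v_s-\sum_i\tau_i(s)\Big).$$

After the contract is announced, the agents play the pure Nash equilibrium that the principal likes best. Thus a contract $\boldsymbol\tau^*$ with equilibrium $\mathbf a^*$ is *optimal* if no contract, at any of its equilibria, gives her more.

## 3. Optimal Contracts

Fix an optimal contract $\boldsymbol\tau^*$ with equilibrium $\mathbf a^*$ and performance $Y^*$. When no argument is shown, $P_s$ and $P_s'$ are evaluated at $Y^*$.

### 3.1. Key objects

Call agent $i$ *active* if $a_i^*>0$, and call $(i,s)$ a *paid pair* if $\tau_i^*(s)>0$. The following observation also appears in DGS.

**Fact 1.** *An agent is active if and only if he is paid at some outcome.*

The vectors and matrices below are indexed by the active agents. The *productivity* vector $\boldsymbol\alpha$ and the matrix $\mathbf G$ are the gradient and Hessian of $Y$ at $\mathbf a^*$. The matrices $\mathbf H$ and $\mathbf U$ are diagonal, with
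$$H_{kk}=C_k''(a_k^*),\qquad U_{kk}=\sum_{q\in\mathcal S}P_q'\,u_k(\tau_k^*(q)).$$

**Definition (Centrality).** Suppose $\mathbf H$ is nonsingular, and let $\mathbf S=\mathbf H^{-1}\mathbf U\mathbf G$ be the *spillover matrix*. If $\mathbf I-\mathbf S$ is nonsingular, *centrality* is the vector $\mathbf c$ that solves
$$\mathbf c^\top(\mathbf I-\mathbf S)=\boldsymbol\alpha^\top. \tag{1}$$

### 3.2. Balance condition across agents

I maintain the same regularity assumption as DGS.

**Assumption 1.** *On a neighborhood of $\boldsymbol\tau^*$ in the set of contracts, there is a differentiable selection of equilibria $\mathbf a(\boldsymbol\tau)$ with $\mathbf a(\boldsymbol\tau^*)=\mathbf a^*$.*

**Theorem 1 (DGS).** *Let $\boldsymbol\tau^*$ be an optimal contract, with centrality $\mathbf c$. There is a constant $\kappa\neq0$ such that every paid pair $(i,s)$ satisfies $P_s'\ne0$ and*
$$\alpha_i c_i\,\frac{u_i'(\tau_i^*(s))}{C_i''(a_i^*)}=\lambda_s,\qquad\text{where }\ \lambda_s=\kappa\,\frac{P_s}{P_s'}. \tag{BC}$$

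At an outcome where nobody is paid, the condition places no restriction on $\lambda_s$. Equivalently, the theorem says that the *return*
$$R_i(s):=\alpha_i c_i\,\frac{u_i'(\tau_i^*(s))}{C_i''(a_i^*)}\,\frac{P_s'}{P_s}$$
takes a single nonzero value on all paid pairs.

The proof rests on one perturbation. Given distinct paid pairs $(i,s)$ and $(j,r)$, their *swap* is the direction $\mathbf t$ with
$$t_i(s)=\frac1{P_s},\qquad t_j(r)=-\frac1{P_r},$$
and all other entries zero. At the current probabilities, it moves one dollar of expected pay from $(j,r)$ to $(i,s)$. A dot denotes the derivative at $\epsilon=0$ along the contracts $\boldsymbol\tau^*+\epsilon\mathbf t$ and their selected equilibria.

**Lemma 1.** *Along any swap, $\dot Y=0$.*

*Intuition for the proof:* Performance must matter to the principal at the margin, since otherwise she would cut a positive payment. A swap is free and can be made in either direction. If it moved performance, one of the two directions would be profitable.

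To pass from the lemma to the theorem, note that a swap can affect an agent's marginal return to effort in three ways:

(i) through his own pay;

(ii) through the effect of efforts on his productivity;

(iii) through the effect of performance on the slopes $P_q'(Y)$.

The lemma removes (iii). Centrality is defined to account for (ii). Weighting the effects in (i) by centrality gives $\dot Y=R_i(s)-R_j(r)$, which is zero by the lemma.

#### 3.2.1. Comparison with the original proof

DGS vary one payment at a time, so effect (iii) is present. They collect it in a vector $\mathbf d$ of terms involving $P_q''$, solve the linearized equilibrium system, and obtain an equation with the derivative of $Y$ on both sides. Solving that equation requires dividing by
$$1-\boldsymbol\alpha^\top(\mathbf H-\mathbf U\mathbf G)^{-1}\mathbf d .$$
For the case where this number is zero, they appeal to a later result on the sign of $P_s'$ (their Lemma 3). The proof of that result in turn quotes the formula from the nonzero case.

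The present proof keeps Fact 1 and the two first-order conditions. It dispenses with the vector $\mathbf d$, the solution of the linear system, the implicit equation, the case distinction, and the sign lemma. It does not produce their formula for the response of performance to each payment. DGS use that formula for other results, but the theorem does not require it.

## 4. Balance without invertibility

Theorem 1 refers to centrality, so it presupposes that centrality exists. This does not follow from optimality and Assumption 1.

**Example.** Take one agent with $u(x)=x$ and $Y(a)=C(a)=a^2/2$. The project earns $1$ with probability $P(Y)=1-\frac12e^{-16Y}$ and earns $0$ otherwise. Given the bonus $b=\tau(1)-\tau(0)$, the agent chooses $Y$ to maximize $bP(Y)-Y$.

If $b\le1/8$, he does not work, and the principal gets at most $1/2$. If $b>1/8$, his unique choice solves $bP'(Y)=1$ and is smooth in $b$. The principal then gets $(1-b)\big(1-\frac1{16b}\big)-\tau(0)$, which has maximum $9/16$ at $b=1/4$ and $\tau(0)=0$. This contract is optimal and satisfies Assumption 1. But $H=G=U=1$, so $1-S=0$.

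The proof of Theorem 1 covers such cases with only a change of weights.

**Proposition 1.** *Let $\boldsymbol\tau^*$ be an optimal contract that pays some agent. The matrices $\mathbf H$ and $\mathbf H-\mathbf U\mathbf G$ may be singular. There is a vector $\mathbf m\neq\mathbf 0$ such that $\mathbf m^\top(\mathbf H-\mathbf U\mathbf G)$ is a scalar multiple of $\boldsymbol\alpha^\top$, possibly zero. For any such $\mathbf m$ there is a constant $\kappa\ne0$ such that*
$$\alpha_i m_i\,u_i'(\tau_i^*(s))\,\frac{P_s'}{P_s}=\kappa\qquad\text{for every paid pair }(i,s). \tag{2}$$
*Moreover, $\mathbf m$ is unique up to scale, its entries all have the sign of $\kappa$, and $P_s'>0$ at every paid pair.*

When centrality exists, one can take $m_i=c_i/C_i''(a_i^*)$. When $\mathbf H$ is nonsingular but $\mathbf I-\mathbf S$ is singular, $\mathbf H\mathbf m$ is a left eigenvector of $\mathbf S$ with eigenvalue one. The balance condition then holds with this eigenvector in place of $\mathbf c$. The last assertion of the proposition recovers the sign lemma of DGS as a consequence of balance.

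## 5. Concluding discussion

### 5.1. Other objectives

DGS remark that balance also holds at a contract that implements a given performance $Y^*$ at least expected cost. My proof uses optimality only in Fact 1 and Lemma 1, and both hold for that objective. The argument for Fact 1 is unchanged.

For Lemma 1, suppose a swap $\mathbf t$ had $\dot Y\ne0$, and let $\mathbf e$ be a direction that lowers one positive payment. For large $\theta$, the directions $\mathbf e\pm\theta\mathbf t$ move performance in opposite ways. For small $\epsilon>0$, continuity then gives a contract on the segment between $\boldsymbol\tau^*+\epsilon(\mathbf e-\theta\mathbf t)$ and $\boldsymbol\tau^*+\epsilon(\mathbf e+\theta\mathbf t)$ that induces exactly $Y^*$. This contract costs strictly less, a contradiction.

### 5.2. The role of one-dimensional performance

Lemma 1 works because the principal cares about effort only through a single number. If outcomes depended on several performance measures, a swap would leave just one linear combination of them unchanged, and the feedback through the others would remain.

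## Appendix A. Omitted proofs

### A.1. Proof of Fact 1

Under any contract, an agent who is never paid has zero as his unique best response. Conversely, suppose a paid agent chose zero effort. Cancelling his payments would keep $\mathbf a^*$ an equilibrium and, as every $P_s>0$, would strictly raise the principal's payoff. ∎

### A.2. Proof of Lemma 1

Let $\mathbf t$ be any direction that changes only positive payments. Then $\boldsymbol\tau^*+\epsilon\mathbf t$ is a contract for small $\epsilon$ of either sign. The principal's payoff at the selected equilibrium is maximized at $\epsilon=0$, so
$$D\,\dot Y=\sum_{k,q}P_q\,t_k(q),\qquad\text{where }\ D=\sum_qP_q'\Big(v_q-\sum_k\tau_k^*(q)\Big).$$
Raising a single positive payment makes the right side positive, so $D\ne0$. A swap makes the right side zero, so $\dot Y=0$. ∎

### A.3. Proof of Theorem 1

If nobody is paid, there is nothing to prove. Otherwise, we show that $R$ is constant on paid pairs and that the constant is nonzero.

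*Step (i): Returns are equal.* Let $\mathbf t$ be the swap of paid pairs $(i,s)$ and $(j,r)$. Inactive agents remain unpaid along it, so their efforts stay at zero. For small $\epsilon$, each active agent $k$ still exerts positive effort and satisfies
$$C_k'(a_k)=\frac{\partial Y}{\partial a_k}(\mathbf a)\,\sum_qP_q'(Y(\mathbf a))\,u_k(\tau_k(q)). \tag{3}$$
Differentiate at $\epsilon=0$. By Lemma 1, each factor $P_q'(Y(\mathbf a))$ has derivative zero. Hence
$$\big[(\mathbf H-\mathbf U\mathbf G)\,\dot{\mathbf a}\big]_k=\alpha_k\sum_{q:\,\tau_k^*(q)>0}P_q'\,u_k'(\tau_k^*(q))\,t_k(q). \tag{4}$$
Multiply by $c_k/C_k''(a_k^*)$ and sum over $k$. The right side becomes $R_i(s)-R_j(r)$. By (1), the left side becomes
$$\mathbf c^\top(\mathbf I-\mathbf S)\,\dot{\mathbf a}=\boldsymbol\alpha^\top\dot{\mathbf a}=\dot Y=0 .$$
So $R$ has a common value $\kappa$ on the paid pairs.

*Step (ii): Some return is nonzero.* Since $\sum_qP_q'=0$, condition (3) at $\boldsymbol\tau^*$ gives, for every active $k$,
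$$0<C_k'(a_k^*)=\alpha_k\sum_qP_q'\,\big[u_k(\tau_k^*(q))-u_k(0)\big]. \tag{5}$$
As $Y$ is increasing, it follows that $\alpha_k>0$ and that $k$ is paid at some outcome $q$ with $P_q'>0$. By (1), $\mathbf c\ne\mathbf 0$, so we can choose $k$ with $c_k\neq0$. Also $u_k'>0$, because $u_k$ is concave and strictly increasing. Therefore $\kappa=R_k(q)\ne0$.

At any paid pair, $R_i(s)=\kappa\neq0$ forces $P_s'\neq0$ and rearranges to (BC). ∎

### A.4. Proof of Proposition 1

If $\mathbf H-\mathbf U\mathbf G$ is nonsingular, take $\mathbf m^\top=\boldsymbol\alpha^\top(\mathbf H-\mathbf U\mathbf G)^{-1}$, which is nonzero by (5). If it is singular, take a nonzero left null vector.

The derivations of (4) and (5) used no invertibility. Given any $\mathbf m$ as in the statement, multiply (4) by $m_k$ and sum over $k$. The left side is a multiple of $\boldsymbol\alpha^\top\dot{\mathbf a}=0$. So the expression in (2) has a common value $\kappa$ on all paid pairs.

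By (5), each active $k$ has $\alpha_k>0$ and is paid at some $q$ with $P_q'>0$. Applying (2) to these pairs shows that every $m_k$ equals $\kappa$ times a positive number that does not depend on $\mathbf m$. Hence $\kappa\neq0$, the vector $\mathbf m$ is unique up to scale, and its entries have the sign of $\kappa$. Applying (2) to an arbitrary paid pair now gives $P_s'>0$. ∎
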